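\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\pp{\partial}
\def\Om{\Omega}
\def\nh{\nabla_H}
\def\La{\Lambda}
\def\TT{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\lo{\mathrm{lo}}
\def\hi{\mathrm{hi}}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with weak vertical diffusion]
{Global well-posedness of the 3D primitive equations with vertical heat diffusion of any order greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional primitive equations are known to be globally well-posed when momentum diffuses horizontally and heat diffuses only vertically, through the operator $-\pp_z^2$. We show that this operator can be weakened to $(-\pp_z^2)^{\gamma/2}$ for every $\gamma\in(1,2]$. With or without vertical viscosity, initial data of any size in $H^s$, $s\ge2$, generate a unique global strong solution, which depends continuously on the data. For the classical value $\gamma=2$ we also prove global well-posedness for bounded initial temperatures with no vertical regularity. The main tool is an $L^q$ estimate for the horizontal temperature gradient in which the temperature itself serves as a weight.
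\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Large-scale flows in the ocean and the atmosphere are shallow, and their vertical momentum balance is nearly hydrostatic. Imposing this balance in the Boussinesq system gives the primitive equations \cite{LTW92}. Unresolved turbulence enters them through eddy viscosities and diffusivities, and it is natural to ask how little of this dissipation suffices to prevent singularities. We consider
\begin{align}
&\pp_tv+(v\cdot\nh)v+w\pp_zv+f_0\vec k\times v+\nh p-Lv=0,\label{E1}\\
&\pp_zp+T=0,\qquad \nh\cdot v+\pp_zw=0,\label{E2}\\
&\pp_tT+v\cdot\nh T+w(\pp_zT+\beta)+\kappa\La^\gamma T=Q\label{E3}
\end{align}
in the channel $M\times(-h,0)$, where $M=(\mathbb R/\mathbb Z)^2$ and $\nh=(\pp_x,\pp_y)$. Here $(v,w)$ is the velocity, $p$ is the pressure, and $T$ is the departure of the temperature from a linear profile $\beta z$. The constants $f_0,\beta$ are real, and the heat source $Q$ does not depend on time. The dissipation is given by
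\[
L=\mu\Delta_H+\nu\pp_z^2,\qquad \La^\gamma=(-\pp_z^2)^{\gamma/2},\qquad \mu,\kappa>0,\quad\nu\ge0,\quad 1<\gamma\le2,
\]
where $\La^\gamma$ is the spectral power of the Dirichlet operator. The boundary and initial conditions are
\begin{equation}\label{BC}
(\pp_zv,w,T)|_{z=-h,0}=0,\qquad (v,T)|_{t=0}=(v_0,T_0).
\end{equation}

With full viscosity and full diffusivity, global strong solutions were obtained by Cao and Titi \cite{CT07}; see also \cite{K06,KZ07}. Without any dissipation, smooth solutions can blow up \cite{CINT}. In \cite{CT12}, Cao and Titi treated \eqref{E1}--\eqref{BC} with $\gamma=2$ and $\nu>0$. They proved that strong solutions with $(v_0,T_0)\in H^4\times H^2$ are unique, and are global if they exist locally. Cao, Li and Titi supplied the local theory and lowered the data to $H^2$ \cite{CLT14}, and then removed the vertical viscosity \cite{CLT20}. Cao, Li, Titi and Wang \cite{CLTW} treated $\gamma=2$, $\nu=0$ for data close to $H^1$: they assume $v_0,T_0\in H^1\cap L^\infty$, $\pp_zv_0,\nh T_0\in L^q$ and $v_0\in L^1_zB^1_{q,2}(M)$ for some $q>2$. Horizontal heat diffusion is studied in \cite{CLT16,WZ26}, among others. In all these works the heat diffusion has order two. Fractional horizontal \emph{viscosity} has been considered in two dimensions \cite{ALT25,LT26}. Without heat diffusion, the recent two-dimensional results \cite{LWD26,LW26} concern local well-posedness and stability. We know of no global regularity result for large data in which the temperature has only vertical diffusion of order below two.

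We prove such a result for every order $\gamma>1$ and every $\nu\ge0$. Theorem \ref{T-MAIN} gives global existence, uniqueness and continuous dependence for arbitrary data in $H^s$, $s\ge2$. Theorem \ref{T-ROUGH} concerns $\gamma=2$. It assumes only $T_0\in L^\infty$ and $\nh T_0\in L^q$, $q>2$, for the temperature, which may therefore jump across horizontal planes. It covers all the data of \cite{CT12}. It asks less of $T_0$ than \cite{CLTW} but more of $v_0$, so neither of these two theorems contains the other. We do not settle the range $\gamma\le1$ or the case $\kappa=0$.

The obstacle to lowering $\gamma$ is the term
\[
\int \pp_zT\;\nh w\cdot|\nh T|^{q-2}\nh T
\]
in the $L^q$ estimate of $\nh T$. For $\gamma=2$ one integrates by parts in $z$ and uses the bound on $\|T\|_\infty$. For $\gamma<2$ the dissipation absorbs only $\gamma/2$ vertical derivatives of $\nh T$. The rest must stay on $T$, for which no H\"older bound is available beforehand. We estimate $\int|g|^q/\rho$ instead, where $g$ is a horizontal derivative of $T$ and $\rho$ is a positive affine function of $T$. This energy also dissipates the vertical oscillation of $T$, weighted by $|g|^q$. The two dissipations together control the term above when $q>\gamma/(\gamma-1)$; see Lemma \ref{L-KEY}.

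Several ideas are borrowed. Using a convex function of a solution and its derivative goes back to Bernstein's method, and is close to the Bellman function technique \cite{DV06}. Convexity is applied to $\La^\gamma$ as in the Stroock--Varopoulos and C\'ordoba--C\'ordoba \cite{CC04} inequalities. For the velocity, we use the two-dimensionality of the pressure as in \cite{CT07}, and the $\sqrt r$ growth of $L^r$ norms with logarithmic Gronwall arguments as in \cite{CLT16,CLT20}. We split off a temperature-driven part and use horizontal maximal regularity as in \cite{CLT20,CLTW}. The versions we need are proved below.

Section \ref{S-2} contains the periodic formulation, some standard inequalities and the weighted lemma. Section \ref{S-3} constructs global smooth solutions and bounds them. Section \ref{S-4} states and proves the two well-posedness theorems.

\section{Functional setting and formulation}\label{S-2}

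\subsection{Equivalent formulation}
As in \cite{CLT14,CLT20}, we extend $v,p$ evenly and $w,T,Q$ oddly in $z$, and work on the torus $\Om=M\times(\mathbb R/2h\mathbb Z)$. The symmetry replaces the boundary conditions, and $\La^\gamma$ becomes the Fourier multiplier $|\xi_z|^\gamma$. Let $\overline f$ be the vertical mean of $f$. When $\overline f=0$, let $\pp_z^{-1}f$ be its vertical primitive of mean zero. Put
\[
w=-\pp_z^{-1}\nh\cdot v,\qquad U=(v,w),\qquad \Phi=\pp_z^{-1}T .
\]
Then $\nabla\cdot U=0$ and $p=p_s(x,y,t)-\Phi$, and the system reads
\begin{align}
&\pp_tv-Lv+U\cdot\nabla v+f_0\vec k\times v+\nh p_s=\nh\Phi,\qquad\nh\cdot\overline v=0,\label{EV}\\
&\pp_tT+U\cdot\nabla T+\kappa\La^\gamma T=Q-\beta w.\label{ET}
\end{align}
The data $(v_0,T_0,Q)$ are \emph{admissible} if $v_0$ is even in $z$, $\nh\cdot\overline{v_0}=0$, and $T_0,Q$ are odd in $z$. Solutions are always required to have these symmetries. The projection $\mathbb Pf=f-\nh\Delta_H^{-1}\nh\cdot\overline f$ removes $\nh p_s$ and fixes $v$ and $\nh\Phi$.

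\subsection{Functional spaces and inequalities}
We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and
\[
\|f\|_\HH=\|f\|_2+\|\nh f\|_2,\qquad \gamma'=\frac{\gamma}{\gamma-1}\ge2 .
\]
In a mixed norm such as $L^a_HL^b_z$, the norm on the right is taken first. Constants $c,C$ may depend on the parameters of the system and on the exponents involved, unless we say otherwise.

Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $j\ge0$ let
\[
S_j^H=\chi(2^{-j}|D_H|),\qquad S_j^z=\chi(2^{-j}D_z),\qquad S_j=S_j^HS_j^z,
\]
and let these operators be zero for $j<0$. Put $P_j=S_j-S_{j-1}$ and $P_j^H=S_j^H-S_{j-1}^H$. For $j\ge1$ the spectrum of $P_jf$ lies in $2^{j-1}<\max(|\xi_H|,|\xi_z|)<2^{j+1}$. The operator $P_0^H$ is the horizontal mean. We use Bernstein's inequalities and the commutator bound
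\begin{equation}\label{COM}
\|[S_j,a]f\|_2\le C2^{-j\alpha}\|a\|_{C^{0,\alpha}}\|f\|_2,\qquad0<\alpha\le1,
\end{equation}
together with its analogue $\|[S^z_j,a]f\|_2\le C2^{-j}\|\pp_za\|_\infty\|f\|_2$; see \cite[Chapter 2]{BCD}.

The two-dimensional Gagliardo--Nirenberg inequality, applied to $\|f(x,y,\cdot)\|_{L^2_z}$, gives
\begin{equation}\label{GN}
\|f\|_{L_H^{2p/(p-2)}L^2_z}\le C\|f\|_2^{1-2/p}\|f\|_\HH^{2/p},\qquad2<p<\infty .
\end{equation}
By interpolation between $L^2$ and $L^4$, one constant serves for all $p\ge4$. In one variable, multiplication by an $H^1$ function is bounded on $H^\sigma$ for $0\le\sigma\le1$. Hence
\begin{equation}\label{PROD}
|\langle a\,\pp_z\theta,b\rangle|\le C\|\theta\|_{L^\infty_HH_z^{1-\sigma}}\|a\|_{L^2_HH^1_z}\|b\|_{L^2_HH^\sigma_z},\qquad 0\le\sigma\le1.
\end{equation}
We also need three embeddings:
\begin{gather}
\|f\|_{C^{0,1/2}}+\|f\|_{L^\infty_HH^{1/2}_z}\le C\|f\|_{W^{1,6}},\label{EM1}\\
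\|f\|_\infty\le C\big(\|\nh f\|_6+\|\pp_zf\|_2\big)\qquad\text{if }P_0^Hf=0,\label{EM2}\\
\sum_\xi\langle\xi\rangle^{5/4}|\widehat v(\xi)|+\|w\|_{W^{1,6}}\le C\|v\|_{H^2}^{1/8}\big(\|v\|_{H^2}+\|\nh v\|_{H^2}\big)^{7/8}.\label{EM3}
\end{gather}
The first follows from Morrey's inequality and $\|P_jf\|_{L^\infty_HH_z^{1/2}}\le C2^{-j/6}\|f\|_{W^{1,6}}$. For the second, average over vertical intervals of length $l=h8^{-j}$:
\begin{align*}
\|P_j^Hf\|_\infty&\le l^{-1/6}\|P^H_jf\|_{L^6_zL^\infty_H}+l^{1/2}\|P_j^H\pp_zf\|_{L^2_zL^\infty_H}\\
&\le C2^{-j/6}\|\nh f\|_6+C2^{-j/2}\|\pp_zf\|_2 .
\end{align*}
The left side of \eqref{EM3} is at most $C\|\langle D_H\rangle^{7/8}v\|_{H^2}$, because $\sum_\xi\langle\xi_H\rangle^{-7/4}\langle\xi\rangle^{-3/2}<\infty$ and $H^{2/3}(M)\subset L^6(M)$. Interpolation then gives \eqref{EM3}.

Finally, $e^{tL}=e^{t\mu\Delta_H}e^{t\nu\pp_z^2}$ is a contraction in every mixed Lebesgue norm. The horizontal heat kernel gives
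\begin{equation}\label{HEAT}
\begin{aligned}
\|\nh e^{tL}f\|_r&\le Ct^{-\frac12-\frac1r}\|f\|_{L^r_zL^{r/2}_H}\qquad(r>2),\\
\|\nh^2e^{tL}P_j^Hf\|_\infty&\le C4^je^{-c4^jt}\|P^H_jf\|_\infty .
\end{aligned}
\end{equation}
Maximal regularity for the heat equation \cite[Chapter IV]{LSU} states that
\begin{equation}\label{MR}
\int_0^t\Big\|\nh^2\int_0^\tau e^{(\tau-\sigma)L}f(\sigma)\,d\sigma\Big\|_r^r\,d\tau\le C\int_0^t\|f\|_r^r\,d\tau,\qquad1<r<\infty .
\end{equation}
When $\nu=0$, this is the two-dimensional estimate applied at each height and integrated in $z$.

\subsection{A weighted inequality for vertical diffusion}

\begin{lemma}\label{L-KEY}
Let $1<\gamma\le2$ and $\gamma'<q<\infty$. Let $U,\theta,g,W,F,H$ be smooth on $\Om\times[0,t]$, with $\nabla\cdot U=0$, $\overline W=0$ and $|\theta|\le B$ for some $B>0$. Suppose that
\[
(\pp_t+U\cdot\nabla+\kappa\La^\gamma)\theta=F,\qquad(\pp_t+U\cdot\nabla+\kappa\La^\gamma)g=H-W\pp_z\theta .
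\]
Then, with $C$ depending only on $\gamma,q,\kappa,h$ and $B$,
\begin{multline}\label{KEY}
\|g(t)\|_q^q\le3\|g(0)\|_q^q\\
+C\int_0^t\Big(\|\pp_zW\|_{L^2_zL^q_H}^q+\|H\|_q\|g\|_q^{q-1}+(1+\|F\|_\infty)\|g\|_q^q\Big)d\tau .
\end{multline}
\end{lemma}

\begin{proof}
Write $\delta_\zeta f=f(x,y,z+\zeta)-f(x,y,z)$ and $\eta=\|\pp_zW\|_{L^2_zL^q_H}$. Since $\overline W=0$,
\begin{equation}\label{WW}
\|W\|_q\le C\eta,\qquad\|\delta_\zeta W\|_q\le C|\zeta|^{1/2}\eta\quad(|\zeta|\le1).
\end{equation}
Set
\[
\rho=2+\theta/B\in[1,3],\qquad\Gamma=|g|^{q/2-1}g,\qquad\mathfrak D=\|\La^{\gamma/2}\Gamma\|_2^2+\|\La^{\gamma/2}(\rho\Gamma)\|_2^2 .
\]

\emph{Step 1: the dissipation.} Consider $\mathcal B(g,\rho)=|g|^q/\rho$ on $\mathbb R\times[1,3]$. Its Hessian in the direction $(a,b)$ is
\[
\frac{|g|^{q-2}}{\rho}\Big[q(q-1)a^2-2q\,a\,\frac{gb}{\rho}+2\Big(\frac{gb}\rho\Big)^2\Big]\ge c\big(|g|^{q-2}a^2+|g|^qb^2\big),
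\]
because the quadratic form in brackets has determinant $q(q-2)>0$. The right side dominates a multiple of the squared derivative, in the same direction, of the map $\mathcal M(g,\rho)=(\Gamma,\rho\Gamma)$. Integrating along segments and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{MON}
\big(\nabla\mathcal B(Y')-\nabla\mathcal B(Y)\big)\cdot(Y'-Y)\ge c|\mathcal M(Y')-\mathcal M(Y)|^2
\end{equation}
for all $Y,Y'\in\mathbb R\times[1,3]$. It follows that
\[
\langle\mathcal B_g,\La^\gamma g\rangle+\langle\mathcal B_\rho,\La^\gamma\rho\rangle\ge c\,\mathfrak D .
\]
For $\gamma=2$ this is the Hessian bound after an integration by parts. For $\gamma<2$ it follows from \eqref{MON} and the identity $\langle a,\La^\gamma b\rangle=c_\gamma\int_{\mathbb R}\langle\delta_\zeta a,\delta_\zeta b\rangle|\zeta|^{-1-\gamma}d\zeta$. The transport terms integrate to zero, so
\begin{equation}\label{BEN}
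\frac d{dt}\int_\Om\mathcal B+c\,\mathfrak D\le qB|J|+q\|H\|_q\|g\|_q^{q-1}+B^{-1}\|F\|_\infty\|g\|_q^q,
\end{equation}
where
\[
J=\langle\pp_z\ell,WG\rangle,\qquad\ell=\log\rho,\qquad G=|g|^{q-2}g=|\Gamma|^{1-2/q}\Gamma .
\]
Since $\Gamma\delta_\zeta\rho=\delta_\zeta(\rho\Gamma)-\rho(\cdot+\zeta)\delta_\zeta\Gamma$, Plancherel's theorem gives
\begin{equation}\label{INC}
\|\delta_\zeta\Gamma\|_2+\|\Gamma\delta_\zeta\rho\|_2\le C|\zeta|^{\gamma/2}\mathfrak D^{1/2}.
\end{equation}

\emph{Step 2: the term $J$.} We have $\delta_\zeta^2=\delta_{2\zeta}-2\delta_\zeta$. A change of variable shows that
\[
\frac12\int_\varepsilon^1\frac{\delta_\zeta^2\ell}{\zeta^2}\,d\zeta=\int_1^2\frac{\delta_\zeta\ell}{\zeta^2}\,d\zeta-\int_\varepsilon^{2\varepsilon}\frac{\delta_\zeta\ell}{\zeta^2}\,d\zeta,
\]
and the last integral tends to $(\log2)\pp_z\ell$ as $\varepsilon\to0$. The adjoint of $\delta_\zeta$ is $\delta_{-\zeta}$. Therefore
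\begin{equation}\label{JJ}
(\log2)J=\int_1^2\langle\delta_\zeta\ell,WG\rangle\frac{d\zeta}{\zeta^2}-\frac12\int_0^1\langle\delta_\zeta\ell,\delta_{-\zeta}(WG)\rangle\frac{d\zeta}{\zeta^2}.
\end{equation}
As $|\delta_\zeta\ell|\le|\delta_\zeta\rho|\le2$, the first term is at most $C\eta\|g\|_q^{q-1}$ in absolute value. In the second, write $\delta_{-\zeta}(WG)=W(\cdot-\zeta)\delta_{-\zeta}G+G\delta_{-\zeta}W$. From $|\delta_\zeta\ell|\le2|\delta_\zeta\rho|^{1-2/q}$ we obtain
\begin{align*}
|\delta_\zeta\ell|\,|\delta_{-\zeta}G|&\le C|\delta_\zeta\ell|\big(|\Gamma|+|\delta_{-\zeta}\Gamma|\big)^{1-2/q}|\delta_{-\zeta}\Gamma|\\
&\le C\big(|\Gamma\delta_\zeta\rho|+|\delta_{-\zeta}\Gamma|\big)^{2-2/q}.
\end{align*}
Also $|\delta_\zeta\ell|\,|G|\le|\Gamma\delta_\zeta\rho|\,|g|^{q/2-1}$. By H\"older's inequality, \eqref{WW} and \eqref{INC},
\[
|\langle\delta_\zeta\ell,\delta_{-\zeta}(WG)\rangle|\le C\eta\Big(\zeta^{\gamma(1-1/q)}\mathfrak D^{1-1/q}+\zeta^{(1+\gamma)/2}\mathfrak D^{1/2}\|g\|_q^{q/2-1}\Big).
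\]
Both powers of $\zeta$ exceed one, since $q>\gamma'$ and $\gamma>1$. Thus the second integral in \eqref{JJ} is controlled, and Young's inequality yields
\[
|J|\le\varepsilon\mathfrak D+C_\varepsilon\big(\eta^q+\|g\|_q^q\big).
\]
Insert this in \eqref{BEN}, integrate in time, and use $|g|^q/3\le\mathcal B\le|g|^q$.
\end{proof}

\begin{remark}
The range of the lemma is sharp up to the endpoint $q=\gamma'$. Take $h=\pi$, $U=0$, $F=H=g(0)=0$, $W=\sin z$ and $\theta=e^{-\kappa N^\gamma t}\sin Nz$. At $t=N^{-\gamma}$ the coefficient of $\sin(N+1)z$ in $g$ has modulus at least $cN^{1-\gamma}$. On the other hand, \eqref{KEY} would give $\|g\|_q^q\le CN^{-\gamma}$. So \eqref{KEY} requires $q(\gamma-1)\ge\gamma$, and it fails for every finite $q$ when $\gamma\le1$. This limits the method; it does not show that solutions blow up.
\end{remark}

\section{Global existence of strong solutions}\label{S-3}

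For $q>2$ define
\[
\mathcal N_q=\|v_0\|_{W^{1,\infty}}+\|\nh^2v_0\|_{L^2_zL^q_H}+\|(T_0,Q)\|_\infty+\|\nh(T_0,Q)\|_q .
\]

\begin{theorem}\label{T-SMOOTH}
Let $1<\gamma\le2$ and $\nu\ge0$. For smooth admissible data, \eqref{EV}--\eqref{ET} has a smooth solution on $\Om\times[0,\infty)$. For each $\TT>0$ it satisfies the following bounds.

{\rm(i)} If $\gamma'<q<\infty$, then
\[
\sup_{[0,\TT]}\big(\|v\|_2+\|\pp_zv\|_q+\|T\|_\infty+\|\nh T\|_q\big)+\int_0^\TT\big(\|\nh v\|_\infty^2+\|\La^{\gamma/2}T\|_2^2\big)dt
\]
is bounded in terms of $\TT$, $q$, the parameters and $\mathcal N_q$.

{\rm(ii)} If $s\ge2$, then
\[
\sum_{j\ge0}4^{js}\sup_{[0,\TT]}\|P_j(v,T)\|_2^2+\int_0^\TT\big\|(\nh v,\sqrt\nu\,\pp_zv,\La^{\gamma/2}T)\big\|_{H^s}^2dt
\]
is bounded in terms of $\TT$, $s$, the parameters and $\|(v_0,T_0,Q)\|_{H^s}+\|Q\|_{W^{1,\infty}}$.
\end{theorem}

\begin{proof}
In Subsections \ref{SS-1}--\ref{SS-6}, $(v,T)$ is a smooth solution on an interval $[0,t_*]\subset[0,\TT]$. The letter $K$ denotes constants that depend on the quantities listed in (i), but not on $t_*$. We write $K_r$ if there is also a dependence on an auxiliary exponent $r$.

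\subsection{$\|T\|_\infty$ and $\|v\|_2$ estimates}\label{SS-1}
On $M\times[-h,0]$ the function $\Theta=T+\beta z$ solves
\[
\pp_t\Theta+U\cdot\nabla\Theta+\kappa\La^\gamma T=Q,
\]
and its boundary values do not change in time. If $\Theta(\cdot,t)$ attains its maximum at an interior point, then $\La^\gamma T\ge0$ there. This is clear for $\gamma=2$. For $\gamma<2$ we use
\[
\La^\gamma T=c\int_0^\infty\big(T-e^{\tau\pp_z^2}T\big)\tau^{-1-\gamma/2}d\tau .
\]
The function $e^{\tau\pp_z^2}T+\beta z$ solves the heat equation on $(-h,0)$ with the initial and boundary values of $\Theta$. So it does not exceed $\max\Theta$, and the integrand is nonnegative at the maximum point. Minima are treated in the same way. The maximum principle now gives
\begin{equation}\label{K1}
\|T(t)\|_\infty\le\|T_0\|_\infty+2|\beta|h+t\|Q\|_\infty\le K .
\end{equation}
Test \eqref{EV} with $v$, and then \eqref{ET} with $T$. Since $\|w\|_2\le C\|\nh v\|_2$, we find
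\begin{equation}\label{K2}
\|v(t)\|_2^2+\int_0^t\big(\|\nh v\|_2^2+\|\La^{\gamma/2}T\|_2^2\big)d\tau\le K .
\end{equation}

\subsection{$\|v\|_r$ estimates}
For a vector field $a$ and $r\ge2$ let
\[
\mathcal E_r(a)=\int_\Om|a|^{r-2}\big(|\nh a|^2+(r-2)\big|\nh|a|\big|^2\big).
\]
Then $-\langle La,|a|^{r-2}a\rangle\ge\mu\mathcal E_r(a)$ and $\|\nh|a|^{r/2}\|_2^2\le r\mathcal E_r(a)$. For a bounded scalar $b$, integration by parts and Young's inequality give
\begin{equation}\label{BUOY}
|\langle\nh b,|a|^{r-2}a\rangle|\le\frac\mu4\mathcal E_r(a)+Cr\|b\|_\infty^2\|a\|_r^{r-2}.
\end{equation}
All constants in this subsection are independent of $r$. Averaging \eqref{EV} in $z$ and taking the gradient part, we see that
\[
\Pi:=\|\nh p_s\|_{L^2(M)}\le C\big(\mathcal E_4(v)^{1/2}+\|v\|_2\big).
\]
Testing \eqref{EV} with $|v|^{r-2}v$ yields
\begin{equation}\label{VR}
\frac1r\frac d{dt}\|v\|_r^r+\frac{3\mu}4\mathcal E_r(v)\le Kr\|v\|_r^{r-2}+\Pi\,\big\||v|^{r-1}\big\|_{L^2_HL^1_z}.
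\end{equation}
First let $r=4$ and $A=1+\|v\|_4^2+\mathcal E_4(v)^{1/2}$. By \eqref{GN} and \eqref{K2}, the last term is at most
\[
CA\|v\|_{L^4_HL^2_z}\big\||v|^2\big\|_{L^4_HL^2_z}\le KA^{3/2}\|v\|_\HH^{1/2}\|v\|_4\le\varepsilon A^2+K\varepsilon^{-3}\|v\|_\HH^2\|v\|_4^4 .
\]
Gronwall's inequality bounds $\|v\|_4$ and $\int_0^t\mathcal E_4(v)$. Hence $\int_0^t\Pi^2\le K$.

Now let $r\ge4$ and $m_r=(1+\|v\|_r^r)^{1/r}$. From $|v|^{r-1}\le m_r^{-1}|v|^r+m_r^{r-1}$ and \eqref{GN} with $p=4$, we get
\[
\big\||v|^{r-1}\big\|_{L^2_HL^1_z}\le Cm_r^{r/2-1}\big(r\mathcal E_r(v)\big)^{1/2}+Cm_r^{r-1}.
\]
Then \eqref{VR} implies $(m_r^2)'\le Kr(1+\Pi^2)+Cm_r^2$. Consequently
\begin{equation}\label{K3}
\|v(t)\|_r\le K\sqrt r,\qquad2\le r<\infty .
\end{equation}

\subsection{$\|v_z\|_r$ estimates}
The shear $u=\pp_zv$ satisfies
\begin{equation}\label{EU}
\pp_tu-Lu+U\cdot\nabla u+f_0\vec k\times u=(\nh\cdot v)u-(u\cdot\nh)v+\nh T .
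\end{equation}
Fix $r\ge2$ and put $f=|u|^{r/2}$. Test with $|u|^{r-2}u$, move the horizontal derivatives off $v$, and use \eqref{BUOY}. This gives
\[
\frac d{dt}\|u\|_r^r+\mu\mathcal E_r(u)\le K_r(1+\|u\|_r^r)+C\int_\Om|v|^2f^2 .
\]
For $p\ge4$, inequality \eqref{GN} and Young's inequality give
\[
\int_\Om|v|^2f^2\le\varepsilon\|f\|_\HH^2+C_\varepsilon\|v\|_{L^p_HL^\infty_z}^{2p/(p-2)}\|f\|_2^2,
\]
with $C_\varepsilon$ independent of $p$. By the fundamental theorem of calculus in $z$ and \eqref{K3},
\[
\|v\|_{L^p_HL^\infty_z}^p\le(2h)^{-1}\|v\|_p^p+p\|v\|_{2p-2}^{p-1}\|u\|_2\le(K\sqrt p)^p(e+\|u\|_2).
\]
At each time choose $p=4\log(e+\|u\|_2)$. Then $\|v\|_{L^p_HL^\infty_z}^{2p/(p-2)}\le Kp$, and so
\[
\frac d{dt}\|u\|_r^r+\frac\mu2\mathcal E_r(u)\le K_r\log(e+\|u\|_2)\,(1+\|u\|_r^r).
\]
We apply Gronwall's inequality first for $r=2$ and then for general $r$. The result is
\begin{equation}\label{K4}
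\|u(t)\|_r\le K_r\quad(2\le r<\infty),\qquad\int_0^t\|\nh u\|_2^2\,d\tau\le K .
\end{equation}

\subsection{$\|\nh v\|_\infty$ and $\nh^2v$ estimates}
Let $N=(v\cdot\nh)v+wu+f_0\vec k\times v$. By Duhamel's formula, $v=V_0+V_1+V_2$ with
\[
V_0=e^{tL}v_0,\qquad V_1=\int_0^te^{(t-\tau)L}\nh\Phi\,d\tau,\qquad V_2=-\int_0^te^{(t-\tau)L}\mathbb PN\,d\tau .
\]
We have $\|\nh V_0\|_\infty\le K$. By \eqref{MR} and \eqref{K1}, $\int_0^t\|\nh V_1\|_r^r\le K_r$.

Let $r>4$. On each vertical line,
\[
\sup_z|v|\le C\|(v,u)\|_{L^r_z},\qquad\sup_z|w|\le C\|\nh v\|_{L^r_z}.
\]
Minkowski's and H\"older's inequalities, \eqref{K3} and \eqref{K4} therefore give
\[
\|N\|_{L^r_zL^{r/2}_H}\le\|N\|_{L^{r/2}_HL^r_z}\le K_r(1+\|\nh v\|_r).
\]
The projection $\mathbb P$ is bounded on $L^r_zL^{r/2}_H$. Since $r>4$, the function $t^{-1/2-1/r}$ lies in $L^{r/(r-1)}(0,\TT)$. Hence \eqref{HEAT} yields
\[
\|\nh V_2(t)\|_r^r\le K_r\int_0^t(1+\|\nh v\|_r^r)\,d\tau\le K_r+K_r\int_0^t\|\nh V_2\|_r^r\,d\tau .
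\]
By Gronwall's inequality, $\int_0^t\|\nh v\|_r^r\le K_r$ for every finite $r$. H\"older's inequality then gives the same bound for $N$, and \eqref{MR} gives
\begin{equation}\label{K5}
\int_0^t\|\nh^2V_2\|_r^r\,d\tau\le K_r,\qquad2\le r<\infty .
\end{equation}
Next,
\[
\pp_z\nh V_2=\nh u-\nh e^{tL}\pp_zv_0-\nh^2\int_0^te^{(t-\tau)L}T\,d\tau .
\]
The three terms are bounded in $L^2(\Om\times(0,t_*))$, by \eqref{K4}, the energy inequality for $e^{tL}$, and \eqref{MR}, respectively. Thus \eqref{EM2} and \eqref{K5} give $\int_0^t\|\nh V_2\|_\infty^2\le K$.

Put $Y(t)=\sup_{\tau\le t}\|\nh T(\tau)\|_q$. By \eqref{HEAT} and Bernstein's inequality,
\begin{align*}
\|\nh V_1(t)\|_\infty&\le C\sum_{j\ge1}\sup_{\tau\le t}\|P_j^H\Phi(\tau)\|_\infty\\
&\le C\sum_{j\ge1}\min\big\{K,\,2^{-j(1-2/q)}Y(t)\big\}\le K\log(e+Y(t)).
\end{align*}
Altogether, there is a function $a\ge0$ such that
\begin{equation}\label{K6}
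\|\nh v(t)\|_\infty\le a(t)+K\log(e+Y(t)),\qquad\int_0^ta^2\,d\tau\le K .
\end{equation}
Finally, let $\omega=\|\nh^2v\|_{L^2_zL^q_H}$. The contribution of $V_0$ to $\omega$ is at most $\mathcal N_q$. We use \eqref{MR} for $V_1$ and \eqref{K5} for $V_2$, and obtain
\begin{equation}\label{K7}
\int_0^t\omega^q\,d\tau\le K+C\int_0^t\|\nh T\|_q^q\,d\tau .
\end{equation}

\subsection{$\|\nh T\|_q$ estimates}
Let $\pp$ be $\pp_x$ or $\pp_y$. Differentiating \eqref{ET}, we find that Lemma \ref{L-KEY} applies with
\[
\theta=T,\quad g=\pp T,\quad W=\pp w,\quad F=Q-\beta w,\quad H=\pp Q-\pp v\cdot\nh T-\beta\,\pp w .
\]
The bound $B$ comes from \eqref{K1}. Moreover,
\begin{gather*}
\|\pp_zW\|_{L^2_zL^q_H}\le C\omega,\qquad\|F\|_\infty\le K(1+\|\nh v\|_\infty),\\
\|H\|_q\le K+C\omega+C\|\nh v\|_\infty\|\nh T\|_q .
\end{gather*}
Combining \eqref{KEY}, \eqref{K6} and \eqref{K7}, we arrive at
\[
Y(t)^q\le K+K\int_0^t\big(1+a+\log(e+Y)\big)(1+Y^q)\,d\tau .
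\]
If $Z$ denotes $e$ plus the right side, then $Z'\le K(1+a+\log Z)Z$. So $Z\le K$. Returning to \eqref{K6} and \eqref{K7}, we conclude that
\begin{equation}\label{K8}
\|\nh T(t)\|_q+\int_0^t\big(\|\nh v\|_\infty^2+\omega^q\big)d\tau\le K .
\end{equation}
This proves the bound in (i) on any interval of smoothness.

\subsection{$\|T_z\|_6$ and $\|v_z\|_\infty$ estimates}\label{SS-6}
In this subsection $q=\max\{12,2\gamma'\}$, and $K$ may also depend on $\|\pp_z(T_0,Q)\|_6$. We have
\[
(\pp_t+U\cdot\nabla+\kappa\La^\gamma)\pp_zT=\pp_zQ-u\cdot\nh T+(\nh\cdot v)(\pp_zT+\beta).
\]
Test with $(\pp_zT)^5$. The diffusion term is nonnegative, and $\|u\cdot\nh T\|_6\le\|u\|_{12}\|\nh T\|_{12}\le K$. Gronwall's inequality and \eqref{K8} bound $\|\pp_zT\|_6$. Since $\|w\|_{W^{1,6}}\le C(\omega+\|\nh v\|_\infty)$, we get
\begin{equation}\label{K9}
\|T(t)\|_{W^{1,6}}+\int_0^t\|w\|_{W^{1,6}}^2\,d\tau\le K .
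\end{equation}
Test \eqref{EU} with $|u|^{r-2}u$ once more, now leaving the derivatives on $v$. By \eqref{BUOY},
\[
\frac d{dt}\|u\|_r^2\le C\|\nh v\|_\infty\|u\|_r^2+Kr,
\]
with constants independent of $r$. Hence $\|u\|_r\le K\sqrt r$. For an integer $j\ge2$, estimate $S_ju$ by Bernstein's inequality with $r=j$, and $u-S_ju$ by \eqref{EM3}. This gives
\[
\|u\|_\infty\le K\sqrt j+C2^{-j/4}\big(\|v\|_{H^2}+\|\nh v\|_{H^2}\big).
\]
Optimizing in $j$, we obtain
\begin{equation}\label{K10}
\|u\|_\infty^2\le K\log\big(e+\|v\|_{H^2}+\|\nh v\|_{H^2}\big).
\end{equation}

\subsection{$H^s$ estimates}
For $s\ge2$ put
\begin{gather*}
E_s=1+\sum_j4^{js}\|P_j(v,T)\|_2^2,\qquad D_s=\sum_j4^{js}\mathcal D_j,\\
\mathcal D_j=\mu\|\nh P_jv\|_2^2+\nu\|\pp_zP_jv\|_2^2+\kappa\|\La^{\gamma/2}P_jT\|_2^2,\\
\lambda_s=1+\|Q\|_{H^s}+\|v\|_{W^{1,\infty}}^2+\|w\|_{W^{1,6}}^2+\|T\|_{W^{1,6}}^{2\gamma'} .
\end{gather*}
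Testing \eqref{EV} with $P_j^2v$ and \eqref{ET} with $P_j^2T$ gives
\begin{equation}\label{BLOCK}
\frac12\frac d{dt}\|P_j(v,T)\|_2^2+\mathcal D_j\le R_j,
\end{equation}
where
\[
R_j=|\langle U\cdot\nabla v,P_j^2v\rangle|+|\langle U\cdot\nabla T,P_j^2T\rangle|+|\langle\nh\Phi,P_j^2v\rangle|+|\langle Q-\beta w,P_j^2T\rangle| .
\]
We claim that
\begin{equation}\label{TAME}
\sum_j4^{js}R_j\le\frac12D_s+C\lambda_sE_s,\qquad\text{and hence}\qquad E_s'+D_s\le C\lambda_sE_s .
\end{equation}

Fix $j$, and write
\[
f^\lo=S_{j-5}f,\qquad f^\hi=f-f^\lo,\qquad[f]_j=\sum_{k\ge j-4}\|P_kf\|_2 .
\]
Then $\|f^\hi\|_2\le[f]_j$ and $\sum_j4^{js}[f]_j^2\le C\|f\|_{H^s}^2$. Also $[w]_j+[\pp_zw]_j\le C[\nh v]_j$. The last two terms of $R_j$ are at most $C[T]_j([\nh v]_j+[Q]_j)$. We split the transport terms as follows; those containing a low part vanish unless $j\ge5$.

\emph{(a) The drift $U^\lo$.} Let $f$ be $v$ or $T$. Since $\nabla\cdot U^\lo=0$,
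\[
\langle U^\lo\cdot\nabla f,P_j^2f\rangle=\langle[P_j,U^\lo\cdot\nabla]\tilde f,P_jf\rangle,\qquad\tilde f=(S_{j+2}-S_{j-3})f .
\]
By \eqref{COM} and \eqref{EM1},
\begin{gather*}
\|[P_j,v^\lo\cdot\nh]\tilde f\|_2\le C\|v\|_{W^{1,\infty}}[f]_j,\\
\|[P_j,w^\lo]\pp_z\tilde T\|_2\le C2^{-j/2}\|w\|_{W^{1,6}}\|\pp_z\tilde T\|_2\le C\|w\|_{W^{1,6}}[\La^{1/2}T]_j .
\end{gather*}
For $[P_j,w^\lo]\pp_z\tilde v$ there may be no vertical dissipation to use. With $k\in\{j-1,j\}$, write
\[
[S_k,w^\lo]=S_k^H[S_k^z,w^\lo]+[S_k^H,w^\lo]S_k^z .
\]
The first operator has norm at most $C2^{-j}\|\pp_zw\|_\infty\le C2^{-j}\|\nh v\|_\infty$ on $L^2$. The second has norm at most $C\|w\|_\infty$, and it annihilates functions with spectrum in $|\xi_H|\le2^{j-2}$. So there we may replace $\pp_z\tilde v$ by $(1-S^H_{j-3})\pp_z\tilde v$, whose norm is at most $C[\nh v]_j$. Thus
\[
\|[P_j,w^\lo]\pp_z\tilde v\|_2\le C\|v\|_{W^{1,\infty}}\big([v]_j+[\nh v]_j\big).
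\]

\emph{(b) The drift $U^\hi$ acting on $v$.} Directly,
\[
|\langle U^\hi\cdot\nabla v,P_j^2v\rangle|\le C\|v\|_{W^{1,\infty}}\big([v]_j+[\nh v]_j\big)[v]_j .
\]

\emph{(c) The drift $U^\hi$ acting on $T^\hi$.} Let $b=P_j^2T$. We have $\|v^\hi\|_\infty\le C2^{-j}\|v\|_{W^{1,\infty}}$ and $\|w^\hi\|_\infty\le C2^{-j/2}\|w\|_{W^{1,6}}$. Hence
\begin{align*}
|\langle U^\hi\cdot\nabla T^\hi,b\rangle|&=|\langle T^\hi,U^\hi\cdot\nabla b\rangle|\\
&\le C[T]_j\big(\|v\|_{W^{1,\infty}}[T]_j+\|w\|_{W^{1,6}}[\La^{1/2}T]_j\big).
\end{align*}

\emph{(d) The drift $v^\hi$ acting on $T^\lo$.} Here $\|\nh T^\lo\|_\infty\le C2^{j/2}\|T\|_{W^{1,6}}$. We split $b$ into two pieces. The piece $(1-S^z_{j-2})b$ has norm at most $C2^{-j/2}[\La^{1/2}T]_j$. The piece $S^z_{j-2}b$ has spectrum in $|\xi_H|>2^{j-1}$. In the pairing with it, we may replace $v^\hi$ by $(1-S_{j-3}^H)v^\hi$, whose norm is at most $C2^{-j}[\nh v]_j$. Therefore
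\[
|\langle v^\hi\cdot\nh T^\lo,b\rangle|\le C\|T\|_{W^{1,6}}\big([v]_j[\La^{1/2}T]_j+[\nh v]_j[T]_j\big).
\]

\emph{(e) The drift $w^\hi$ acting on $T^\lo$.} By \eqref{PROD} with $\sigma=1/2$ and \eqref{EM1},
\[
|\langle w^\hi\pp_zT^\lo,b\rangle|\le C\|T\|_{W^{1,6}}[\nh v]_j\big([T]_j+[\La^{1/2}T]_j\big).
\]

We now sum over $j$, using $\|\La^{1/2}T\|_{H^s}^2\le CE_s^{1/\gamma'}D_s^{1/\gamma}$. This gives
\[
\sum_j4^{js}R_j\le C\lambda_sE_s+C(\lambda_sE_sD_s)^{1/2}+C\|T\|_{W^{1,6}}E_s^{\frac1{2\gamma'}}D_s^{1-\frac1{2\gamma'}},
\]
and Young's inequality proves \eqref{TAME}.

\subsection{Local existence and continuation}
By \eqref{EM3},
\begin{equation}\label{LAM}
\lambda_s\le\|Q\|_{H^s}+CE_2^{1/8}(E_2+D_2)^{7/8}+CE_2^{\gamma'} .
\end{equation}
So \eqref{TAME} with $s=2$ implies
\begin{equation}\label{LOC}
E_2'+\tfrac12D_2\le C(1+\|Q\|_{H^2})E_2^{9+\gamma'} .
\end{equation}
Inequalities \eqref{TAME}--\eqref{LOC} hold equally for the Fourier--Galerkin approximations of \eqref{EV}--\eqref{ET}, because $P_j$ commutes with the Galerkin projection. By \eqref{LOC}, $E_2$ and $\int D_2$ are uniformly bounded on an interval $[0,t_1]$. The time $t_1>0$ and the bound depend only on the parameters and an upper bound for $\|(v_0,T_0,Q)\|_{H^2}$. Then \eqref{LAM} and \eqref{TAME} bound every $E_s$ on the same interval. Passing to the limit, we obtain a smooth solution on $[0,t_1]$. Restarting the construction, we see that it can be continued as long as $E_2$ stays bounded.

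Let now $(v,T)$ be a smooth solution on $[0,t_*]$ with $t_1\le t_*\le\TT$, and let $K$ depend on the quantities listed in (ii). By \eqref{LOC} there is $t_0\in[0,t_1]$ with $E_2(t_0)+D_2(t_0)\le K$. At this time \eqref{EM3} bounds $\|v\|_{W^{1,\infty}}$. Moreover, $H^1(M)\subset L^q(M)$ for every finite $q$, and $H_z^{\gamma/2}\subset L_z^\infty$ because $\gamma>1$. Hence
\[
\|\nh^2v(t_0)\|_{L^2_zL^q_H}+\|\nh T(t_0)\|_q+\|T(t_0)\|_\infty+\|\pp_zT(t_0)\|_6\le K
\]
for $q=\max\{12,2\gamma'\}$. We may therefore apply Subsections \ref{SS-1}--\ref{SS-6} with initial time $t_0$. By \eqref{K2} and \eqref{K8}--\eqref{K10}, inequality \eqref{TAME} becomes
\[
E_2'+D_2\le\big(a_1+K\log(e+E_2+D_2)\big)E_2,\qquad\int_{t_0}^{t_*}a_1\,dt\le K .
\]
Since $\log(e+E_2+D_2)\le\log E_2+\varepsilon D_2/E_2+C_\varepsilon$, it follows that
\[
(\log E_2)'+\frac{D_2}{2E_2}\le a_1+K(1+\log E_2).
\]
Thus $E_2$ and $\int D_2$ are bounded independently of $t_*$, and the solution is global.

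Finally, \eqref{LAM} gives $\int_0^\TT\lambda_s\le K$. Then \eqref{TAME} bounds $E_s$, $\int_0^\TT D_s$ and $\int_0^\TT\sum_j4^{js}R_j$. Integrating \eqref{BLOCK} in time for each $j$, taking the supremum and summing, we obtain (ii).
\end{proof}

\section{Uniqueness of the solutions}\label{S-4}

We can now state the main result.

\begin{theorem}\label{T-MAIN}
Let $1<\gamma\le2$, $\nu\ge0$ and $s\ge2$. Let $(v_0,T_0,Q)$ be admissible, with $v_0,T_0\in H^s(\Om)$ and $Q\in H^s(\Om)\cap W^{1,\infty}(\Om)$. For every $\TT>0$, system \eqref{EV}--\eqref{ET} has a unique solution with initial value $(v_0,T_0)$ such that
\[
v,\,T\in C([0,\TT];H^s),\qquad\nh v,\ \sqrt\nu\,\pp_zv,\ \La^{\gamma/2}T\in L^2(0,\TT;H^s).
\]
On bounded sets of such data, the solution map is Lipschitz from $L^2$ to $C([0,\TT];L^2)$.
\end{theorem}

For the second theorem, let $\mathcal S_q$, $q>2$, be the class of pairs $(v,T)\in C([0,\TT];L^2)$ with
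\begin{gather*}
\pp_zv,\ \nh T\in L^\infty(0,\TT;L^q),\qquad\nh v\in L^2(0,\TT;L^\infty),\\
\pp_zT\in L^2(0,\TT;L^2),\qquad T\in L^\infty(0,\TT;L^\infty_HH_z^{1-\gamma/2}).
\end{gather*}

\begin{theorem}\label{T-ROUGH}
Let $\gamma=2$, $\nu\ge0$ and $2<q<\infty$. Let $(v_0,T_0,Q)$ be admissible, with $\mathcal N_q<\infty$. For every $\TT>0$, system \eqref{EV}--\eqref{ET} has a unique distributional solution in $\mathcal S_q$ with initial value $(v_0,T_0)$, and its temperature is bounded. On sets of data with bounded $\mathcal N_q$, the solution map is Lipschitz from $L^2$ to $C([0,\TT];L^2)$.
\end{theorem}

\begin{remark}
In the channel, the hypothesis on $(v_0,T_0)$ in Theorem \ref{T-MAIN} with $s=2$ means $H^2$ regularity, with $\pp_zv_0=0$ and $T_0=0$ on the top and bottom. Theorem \ref{T-ROUGH} needs no such compatibility. In particular it applies, with $q=6$, whenever $v_0\in H^4$ and $T_0,Q\in H^2$ in the channel and $\nh\cdot\overline{v_0}=0$. These are the data of \cite{CT12}.
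\end{remark}

\begin{proof}[Proof of Theorems \ref{T-MAIN} and \ref{T-ROUGH}]
We first prove a stability estimate, for any $\gamma\in(1,2]$ and $q>2$. Let $(v_i,T_i)\in\mathcal S_q$, $i=1,2$, be solutions with sources $Q_i\in L^2$. Set
\[
\phi=v_1-v_2,\qquad\psi=T_1-T_2,\qquad\varpi=w_1-w_2 .
\]
Then
\begin{gather*}
\pp_t\phi-L\phi+\mathbb P\big(U_1\cdot\nabla\phi+f_0\vec k\times\phi+(\phi\cdot\nh)v_2+\varpi\pp_zv_2\big)=\nh\pp_z^{-1}\psi,\\
\pp_t\psi+U_1\cdot\nabla\psi+\kappa\La^\gamma\psi+\phi\cdot\nh T_2+\varpi(\pp_zT_2+\beta)=Q_1-Q_2 .
\end{gather*}
In $\mathcal S_q$ we have $U_i\in L^2_tL^\infty$ and $v_i,T_i\in L^2_tH^1$. The time derivatives thus lie in $L^1_tL^2+L^2_tH^{-1}$, and we may test with $\phi$ and $\psi$. The terms containing $U_1$ vanish. Below, $K$ depends on $\TT$ and on the norms of $(v_2,T_2)$ in $\mathcal S_q$.

Note that $\|\varpi\|_{L^2_HH^1_z}\le C\|\nh\phi\|_2$. By \eqref{GN},
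\[
|\langle\varpi\pp_zv_2,\phi\rangle|\le C\|\pp_zv_2\|_q\|\phi\|_\HH^{1+2/q}\|\phi\|_2^{1-2/q}.
\]
Since $q>2$, Young's inequality gives
\begin{equation}\label{U1}
\frac d{dt}\|\phi\|_2^2+\mu\|\nh\phi\|_2^2\le K(1+\|\nh v_2\|_\infty)\|\phi\|_2^2+C\|\psi\|_2^2 .
\end{equation}
Next we use \eqref{GN}, the embedding $H^{\gamma/2}_z\subset L^\infty_z$, and \eqref{PROD} with $\sigma=\gamma/2$. They yield
\begin{multline*}
|\langle\phi\cdot\nh T_2,\psi\rangle|+|\langle\varpi\pp_zT_2,\psi\rangle|\\
\le C\big(\|\nh T_2\|_q+\|T_2\|_{L^\infty_HH_z^{1-\gamma/2}}\big)\|\phi\|_\HH\|\psi\|_{L^2_HH_z^{\gamma/2}} .
\end{multline*}
After absorbing $\|\La^{\gamma/2}\psi\|_2^2$ into the dissipation, we obtain
\begin{equation}\label{U2}
\frac d{dt}\|\psi\|_2^2\le K\|\phi\|_\HH^2+C\|\psi\|_2^2+\|Q_1-Q_2\|_2^2 .
\end{equation}
Add a large multiple of \eqref{U1} to \eqref{U2}, so that $\|\nh\phi\|_2^2$ is absorbed. Gronwall's inequality gives
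\begin{equation}\label{STAB}
\sup_{[0,\TT]}\|(\phi,\psi)\|_2\le K\big(\|(\phi,\psi)(0)\|_2+\|Q_1-Q_2\|_2\big).
\end{equation}
By \eqref{EM1} and Sobolev's inequality, the solutions described in Theorem \ref{T-MAIN} belong to $\mathcal S_6$. Hence \eqref{STAB} proves uniqueness in both theorems.

For existence, convolve the data with smooth nonnegative mollifiers that are even in $z$. The new data are admissible and converge in $L^2$, and none of the norms in the hypotheses increases. Let $(v^n,T^n)$ be the global solutions given by Theorem \ref{T-SMOOTH}. In the case of Theorem \ref{T-MAIN}, they are bounded in $\mathcal S_6$ by part (ii). In the case of Theorem \ref{T-ROUGH}, they are bounded in $\mathcal S_q$ by part (i), since then $H_z^{1-\gamma/2}=L^2_z$.

By \eqref{STAB}, the sequence converges in $C([0,\TT];L^2)$ to some $(v,T)$, and $w^n\to w$ weakly in $L^2(\Om\times(0,\TT))$. This suffices to pass to the limit in the nonlinear terms, written in divergence form. The limit inherits the bounds of Theorem \ref{T-SMOOTH} by lower semicontinuity. In the case of Theorem \ref{T-MAIN}, each $P_j(v,T)$ is continuous in time and
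\[
\sum_j4^{js}\sup_{[0,\TT]}\|P_j(v,T)\|_2^2<\infty ,
\]
so $(v,T)\in C([0,\TT];H^s)$. The bounds are uniform on bounded sets of data, and therefore \eqref{STAB} gives the stated Lipschitz dependence.
\end{proof}

\end{document}
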